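\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\Ob}{\overline{\Omega}}
\allowdisplaybreaks

\begin{document}

\title[Multicomponent fluids with continuous data]{Sharp well-posedness for the full equations of multicomponent fluid dynamics with continuous initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
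\subjclass[2020]{35M33, 76N10, 35Q35, 35B30, 35R25}
\keywords{Multicomponent fluids, local-in-time well-posedness, Dini mean oscillation, critical regularity, ill-posedness}

\begin{abstract}
We study the Navier--Stokes--Fick--Onsager--Fourier system for a compressible, heat-conducting mixture with a general entropy in a bounded domain. Druet proved its short-time well-posedness for an initial total density in $W^{1,p}$ and initial parabolic variables in $W^{2-2/p}_p$, $p>3$, under compatibility conditions for the fluxes. We prove existence, uniqueness and continuous dependence when the initial partial densities, temperature and velocity are merely continuous and the total density has Dini mean oscillation. No condition on the initial fluxes is needed. The Dini condition is sharp for every constitutive model: the problem is well posed for total densities with modulus of continuity $\omega$ if and only if $\int_0^1\omega(r)\,dr/r<\infty$. In the Sobolev scale, $\nabla\varrho_0\in L^{3,1}$ suffices, whereas continuous dependence fails in $W^{1,3}$.
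\end{abstract}

\maketitle

\section{The balance laws of a heat-conducting mixture}

A fluid made of $N\geq1$ substances fills a bounded domain $\Omega\subset\R^3$. The unknowns are the temperature $T$, the partial mass densities $\rho=(\rho_1,\ldots,\rho_N)$ and the velocity $v$. We write $\varrho=\sum_i\rho_i$ for the total density, $\epsilon$ for the internal energy density, and $E=\epsilon+\varrho|v|^2/2$. The balances of mass, energy and momentum are
\begin{align}
\label{mass}\partial_t\rho_i+\divv(\rho_i v+J^i)&=r_i\qquad(i=1,\ldots,N),\\
\label{energy}\partial_tE+\divv(Ev+J^{\rm h}-\mathbb{T}v)&=\sum_i(J^i+\rho_iv)\cdot b^i,\\
\label{momentum}\partial_t(\varrho v)+\divv(\varrho v\otimes v-\mathbb{T})&=\sum_i\rho_ib^i .
\end{align}
Here $r_i(T,\rho)$ are reaction rates, $b^i(x,t)$ are given forces, and the stress is
\[
\mathbb{T}=-P\,\I+2\eta(T,\rho)(\nabla v)_{\rm sym}+\lambda(T,\rho)(\divv v)\,\I .
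\]
The entropy density is $-h(\rho,\epsilon)$, with $h$ convex. It determines the chemical potentials, the temperature and the pressure:
\[
\frac{\mu_i}{T}=\partial_{\rho_i}h,\qquad-\frac1T=\partial_\epsilon h,\qquad P=-\epsilon-Th+\sum_i\rho_i\mu_i .
\]
An $(N+1)\times(N+1)$ Onsager matrix $\mathcal M(T,\rho)$ gives the diffusion and heat fluxes:
\[
(J^1,\ldots,J^N,J^{\rm h})^{\sf T}=-\mathcal M\,\Big(\nabla\frac{\mu_1}{T}-\frac{b^1}{T},\ldots,\nabla\frac{\mu_N}{T}-\frac{b^N}{T},-\nabla\frac1T\Big)^{\sf T}.
\]
This is the model of \cite{D}, written with the total energy in place of the internal energy. Our solutions satisfy both forms of the energy balance (Remark \ref{internal}). For $N=1$ it is the Navier--Stokes--Fourier system with a general equation of state.

\medskip\noindent\textbf{Initial and boundary conditions.}
Put $Q_\tau=\Omega\times\,]0,\tau[$ and fix $\bar\tau>0$. We prescribe $(T,\rho,v)=(T_0,\rho^0,v^0)$ at $t=0$ and, with the outer normal $\nu$,
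\begin{equation}\label{bc}
v=0,\qquad\nu\cdot J^i=-r_i^\Gamma,\qquad\nu\cdot J^{\rm h}=-r^\Gamma_{\rm h}\qquad\text{on }\partial\Omega\times\,]0,\bar\tau[ .
\end{equation}
The functions $r^\Gamma_i$, $r^\Gamma_{\rm h}$ depend on $(x,t,T,\rho)$, so they include prescribed fluxes. We call this problem $(P)$.

\medskip\noindent\textbf{Parabolic and hyperbolic variables.}
The total density obeys the continuity equation and is not smoothed. The variables which diffuse are $v$ and
\[
q:=\Big(\frac{\mu_1-\mu_N}{T},\ldots,\frac{\mu_{N-1}-\mu_N}{T},-\frac1T\Big).
\]

\section{Earlier work on mixtures and on rough initial data}

The splitting into parabolic and hyperbolic variables is developed in Giovangigli's book \cite{G}. For isothermal mixtures, strong solutions were constructed by Bothe and Druet \cite{BD} and by Piasecki, Shibata and Zatorska \cite{PSZ}. The closest result to ours is Druet's Theorem 3.1 in \cite{D}. For $p>3$ it gives a unique local solution of $(P)$ with $(q,v)\in W^{2,1}_p$. It assumes that $\varrho_0\in W^{1,p}(\Omega)$, that $(q^0,v^0)\in W^{2-2/p}_p(\Omega)$, and that all conditions \eqref{bc} hold at $t=0$. We know of no uniqueness theorem for the full system with rougher data.

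More is known for a single substance. Danchin and Tolksdorf \cite{DT} treat barotropic flows in bounded domains with $\varrho_0\in B^{3/p}_{p,1}$ and $v^0\in B^{3/p-1}_{p,1}$, $2<p<6$. Chikami and Danchin \cite{CD} treat heat-conducting flows with special equations of state in critical Besov spaces on the whole space. Also on the whole space, densities with jumps are admissible under tangential or piecewise H\"older regularity. See \cite{DFP,Z} for barotropic flows, and \cite{FM} for heat-conducting flows with constant coefficients. These theorems admit unbounded velocities or density jumps, so ours does not contain them. On the other hand, none of them covers an arbitrary H\"older continuous density.

On the negative side, Chen, Miao and Zhang \cite{CMZ} proved norm inflation for the barotropic Cauchy problem in the above Besov scale when $p>6$. Wang \cite{W}, following work of Perepelitsa, showed for isentropic flow in a disk that a density \emph{discontinuity} at a no-slip wall can exclude $\nabla v\in L^1(0,\tau;L^\infty)$. Our counterexample also uses the wall, but its data are of class $C^2$ and converge uniformly to a constant.

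Several of our tools are borrowed. The contraction argument in material coordinates, with the total energy as an unknown, follows \cite{Da,CD}. Dini mean oscillation comes from the elliptic theory of Li \cite{Li}, Dong and Kim \cite{DK}, and Dong, Escauriaza and Kim \cite{DEK}, which rests on Campanato's iteration. Scale-invariant norms were used for quasilinear parabolic systems with bounded data by Koch and Lamm \cite{KL}. Our estimates in time adapt the classical proof of maximal H\"older regularity \cite[Ch.~4]{Lu}. The strategy of proving ill-posedness with data that are small in $L^\infty$ and bounded in a critical space is that of Elgindi and Masmoudi \cite{EM}.

\section{Main results}

Let $\Omega_r(x)=\Omega\cap B_r(x)$. For $f\in L^2(\Omega)$ and $r,\ell>0$ we define
\begin{gather*}
m_f(r):=\sup_{x\in\Ob}r^{-3/2}\|f\|_{L^2(\Omega_r(x))},\qquad
\osc_f(r):=\sup_{x\in\Ob}\,\inf_{c}\,r^{-3/2}\|f-c\|_{L^2(\Omega_r(x))},\\
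\|f\|_{M_\ell}:=\sup_{r>0}\min\{1,(r/\ell)^{1/2}\}\,m_f(r),\qquad
\|f\|_{D_\ell}:=\|f\|_\infty+\int_0^\ell\osc_f(r)\,\frac{dr}{r},
\end{gather*}
where $c$ runs over the constants. The functions of \emph{Dini mean oscillation} form the space $D:=\{f:\|f\|_{D_1}<\infty\}$. It is an algebra of continuous functions. It contains all Dini continuous functions, all functions with gradient in the Lorentz space $L^{3,1}$, and $B^{3/p}_{p,1}(\Omega)$ for every $3<p<\infty$ (Appendix \ref{appD}).

For $z=(z^q,z^v):\Omega\to\R^N\times\R^3$ put $|z|_\ell:=\ell^{-1}\|z\|_\infty+\|\nabla z\|_{M_\ell}$. If $z$ also depends on time and $0<\theta\leq1/4$, put
\begin{align*}
\langle z\rangle_\tau:={}&\sup_{0<t\leq\tau}\sqrt t\,\big(\|\nabla z(t)\|_{M_{\sqrt t}}+\|\nabla z^v(t)\|_{D_{\sqrt t}}\big)\\
&+\sup_{t/2\leq s<t\leq\tau}\sqrt t\,\Big(\frac{t}{t-s}\Big)^{\theta}|z(t)-z(s)|_{\sqrt{t-s}} .
\end{align*}
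Each of the equations \eqref{mass}--\eqref{momentum} has the form $\partial_ta+\divv(av+\Phi)=\pi$. Its weak form is
\begin{equation}\label{weak}
\int_\Omega a\varphi\,\Big|_0^t=\int_{Q_t}\big(a(\partial_t\varphi+v\cdot\nabla\varphi)+\Phi\cdot\nabla\varphi+\pi\varphi\big)+\int_0^t\!\!\int_{\partial\Omega}r^\Gamma\varphi
\end{equation}
for $t\leq\tau$ and $\varphi\in C^1(\overline{Q_\tau})$, where $\varphi=0$ on $\partial\Omega$ in the case of \eqref{momentum}. We denote by $\mathcal S$ the set of states $(T,\rho)$ which correspond to points in the domain of $h$.

\begin{defin}\label{sol}
A continuous map $(T,\rho,v):\overline{Q_\tau}\to\mathcal S\times\R^3$, which takes the initial values and has $v=0$ on $\partial\Omega$, is a \emph{solution of Dini regularity} of $(P)$ on $[0,\tau]$ if:
\begin{enumerate}[(i)]
\item $\nabla v\in L^1(0,\tau;L^\infty(\Omega))$, $\nabla q\in L^1(0,\tau;L^2(\Omega))$, and the identities \eqref{weak} hold;
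\item with $X$ the flow of $v$, the function $z(y,t):=(q,v)(X(y,t),t)$ satisfies $\langle z\rangle_\tau<\infty$ and $\lim_{t\to0}\langle z\rangle_t=0$, for some $0<\theta\leq1/4$.
\end{enumerate}
\end{defin}

\begin{theo}\label{MAIN}
Let $0<\theta\leq1/4$, and assume the following.
\begin{enumerate}[(a)]
\item $\Omega\subset\R^3$ is a bounded $C^2$ domain.
\item $h\in C^3(\mathcal D)$ on an open convex set $\mathcal D\subset\R^N_+\times\R$, with $D^2h>0$ and $\partial_\epsilon h<0$.
\item $\mathcal M,\eta,\lambda\in C^2(\mathcal S)$. The matrix $\mathcal M$ is symmetric and positive semi-definite, with kernel spanned by $(1,\ldots,1,0)$. Moreover $\eta>0$ and $\lambda+\frac23\eta\geq0$.
\item $r_i\in C^1(\mathcal S)$ and $\sum_ir_i=0$.
\item $b^i\in L^\infty(0,\bar\tau;W^{1,\infty}(\Omega))$ and $b^i-b^N\in C^\theta([0,\bar\tau];C^2(\Ob))$.
\item $r^\Gamma_i$ and $r^\Gamma_{\rm h}$ are measurable in $x$, and $\sum_ir_i^\Gamma=0$. For each compact $K\subset\mathcal S$ they are bounded in $C^\theta([0,\bar\tau];C^2(K))$, uniformly in $x\in\partial\Omega$.
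\item $(T_0,\rho^0,v^0):\Ob\to\mathcal S\times\R^3$ is continuous, $v^0=0$ on $\partial\Omega$, and $\varrho_0:=\sum_i\rho^0_i\in D$.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}[(1)]
\item For some $t^*>0$, the problem $(P)$ has a solution of Dini regularity on $[0,t^*]$. Two such solutions agree as long as both exist. Moreover $\varrho(t)\in D$ for all $t$.
\item One can choose $t^*$ constant in a neighbourhood of the datum for the norm $\|(T_0,\rho^0,v^0)\|_\infty+\|\varrho_0\|_{D_1}$. There, $(T,\rho,v)\in C(\overline{Q_{t^*}})$ depends continuously on the datum. In material coordinates the dependence is Lipschitz.
\item Suppose that the solution exists on $[0,t]$ for all $t<t_1$, where $t_1<\bar\tau$. Suppose that it stays in a compact subset of $\mathcal S\times\R^3$, that it is equicontinuous in $x$, and that $\sup_{t<t_1}\int_0^\ell\osc_{\varrho(t)}(r)\,dr/r\to0$ as $\ell\to0$. Then it extends beyond $t_1$.
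\end{enumerate}
\end{theo}

The last two conditions in (3) follow from a bound in $C^\alpha(\Ob)$, for any $\alpha>0$.

One may ask whether continuity of $\varrho_0$ is already enough. It is not, whatever the constitutive functions are. By a \emph{modulus} we mean a continuous, increasing, concave function $\omega$ with $\omega(0)=0$. The space $C^\omega(\Ob)$ has the norm $\|f\|_\infty+\sup_{x\neq y}|f(x)-f(y)|/\omega(|x-y|)$. We write $W^1L^{3,s}$ for the functions with gradient in $L^{3,s}$; thus $W^1L^{3,3}=W^{1,3}$.

\begin{theo}\label{ILL}
Assume (a)--(f) with $b^i=0$. Let $(\bar T,\bar\rho)\in\mathcal S$ be a state at which $r_i$, $r_i^\Gamma$, $r^\Gamma_{\rm h}$ vanish, and let $x_0\in\partial\Omega$. There are $c,t_0>0$ with the following property. Let $Y$ be one of the spaces
\[
C^\omega(\Ob)\ \text{ with }\int_0^1\frac{\omega(r)}{r}\,dr=\infty,\qquad W^1L^{3,s}(\Omega),\qquad B^{3/p}_{p,s}(\Omega),
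\]
where $1<s\leq\infty$ and $3<p<\infty$. Then there are $\rho^{0,n}\in\bar\rho+C^2_c(\Omega;\R^N)$, tending to $\bar\rho$ uniformly and in $Y$, such that the solutions with data $(\bar T,\rho^{0,n},0)$ exist on $[0,t_0]$ and
\[
\liminf_{n\to\infty}\varrho^n(x_0,t)\geq\bar\varrho+c\,t\qquad\text{for all }0<t\leq t_0 .
\]
\end{theo}

Say that $(P)$ is \emph{well posed for densities in $Y$} if existence, uniqueness and the continuity statement in (2) hold with $Y$ in place of $D$. The constant $(\bar T,\bar\rho,0)$ is a solution, so the two theorems and Lemma \ref{embed} give the exact thresholds.

\begin{coro}
Under the assumptions of Theorem \ref{ILL}, the problem $(P)$ is well posed for densities
\begin{itemize}
\item in $C^\omega(\Ob)$ if and only if $\int_0^1\omega(r)\,dr/r<\infty$;
\item in $W^{1,p}(\Omega)$ if and only if $p>3$;
\item in $W^1L^{3,s}(\Omega)$, or in $B^{3/p}_{p,s}(\Omega)$ with $3<p<\infty$, if and only if $s=1$.
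\end{itemize}
\end{coro}

\begin{rem}
Hypotheses (a)--(d) are those used in \cite{D}, except that $h$ need not be of Legendre type. Hypotheses (e) and (f) are not implied by those of \cite{D}. We need smoother forces, because they are composed with the flow. Of the boundary terms we need two derivatives in the state and H\"older continuity in time, but no regularity in $x$. Gravity, insulated walls and Newton's law of cooling with smooth data are covered by both results.
\end{rem}

\begin{rem}
Since $\varrho$ need not have a derivative, the equations are understood weakly. For $p>5$, a strong solution from \cite{D} is a solution of Dini regularity. Indeed, with $\gamma=1-5/p$, a function in $W^{2,1}_p(Q_\tau)$ is $C^{(1+\gamma)/2}$ in time and has its gradient in $C^{\gamma,\gamma/2}$ \cite[Ch.~II, Lemma 3.3]{LSU}. Hence $\langle z\rangle_t=O(\sqrt t)$ for $\theta\leq\gamma/2$. The data in Theorem \ref{ILL} have constant $q^0$ and satisfy the initial hypotheses of \cite{D} for every $p$. So that theorem also applies to these strong solutions, as long as they exist.
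\end{rem}

\section{Reduction to a parabolic system}

\subsection{Entropic variables}

Let $R:=(\rho_1,\ldots,\rho_{N-1},\epsilon)$. The next lemma is a variant of \cite[Section 4]{D}.

\begin{lemma}\label{variables}
The maps $(\rho,\epsilon)\mapsto(T,\rho)$ and $(\rho,\epsilon)\mapsto(\varrho,q)$ are $C^2$ diffeomorphisms of $\mathcal D$ onto open sets $\mathcal S$ and $\mathcal O$. As functions of $(\varrho,q)$, both $R$ and $P$ are of class $C^2$. The matrix $R_q$ is symmetric and positive definite, and $P_\varrho>0$.
\end{lemma}

\begin{proof}
The claim on the first map follows from $\partial_\epsilon^2h>0$ and the convexity of $\mathcal D$. After a linear change of coordinates, $h(\rho,\epsilon)=\hat h(\varrho,R)$ and $q=\hat h_R$. Since $\hat h_{RR}>0$, the second map is an injective local diffeomorphism, and $R_q=\hat h_{RR}^{-1}$. Finally, $P/T=R\cdot\hat h_R+\varrho\hat h_\varrho-\hat h$ gives $d(P/T)=R\cdot dq+\varrho\,d\hat h_\varrho$. At fixed $q$ we obtain
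$P_\varrho=T\varrho\,(\hat h_{\varrho\varrho}-\hat h_{\varrho R}\hat h_{RR}^{-1}\hat h_{R\varrho})>0$.
\end{proof}

Delete the $N$th row and column of $\mathcal M$. By (c), the resulting matrix $\widetilde{\mathcal M}$ is positive definite, and
\[
\mathcal J:=(J^1,\ldots,J^{N-1},J^{\rm h})^{\sf T}=-\widetilde{\mathcal M}\,(\nabla q+q_N\tilde b),\qquad\tilde b:=(b^1-b^N,\ldots,b^{N-1}-b^N,0)^{\sf T}.
\]

\subsection{The equations in material coordinates}\label{material}

From now on $z=(q,v)$ is a function of the material point $y$. Put
\begin{equation}\label{flow}
X(y,t)=y+\int_0^tv(y,s)\,ds,\qquad\sF=\nabla X,\qquad\sJ=\det\sF .
\end{equation}
If $\langle z\rangle_\tau<\infty$, Lemma \ref{basic}(i) gives $\int_0^\tau\|\nabla v\|_{D_1}\,dt<\infty$, so $\sF\in C([0,\tau];D)$. For a solution of Dini regularity, $(y,t)\mapsto(X,t)$ is therefore a $C^1$ diffeomorphism of $\overline{Q_\tau}$ which fixes the lateral boundary pointwise. It turns \eqref{weak} into the weak form of
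\[
\partial_t(\sJ a)+\divv(\sJ\,\Phi\,\sF^{-\sf T})=\sJ\pi ,
\]
with the same boundary integral. In this form it suffices to use test functions which do not depend on time. The sum of the mass balances becomes $\varrho=\varrho_0/\sJ$. In $\mathcal J$ and $\mathbb T$, the Eulerian gradient is now $\nabla z\,\sF^{-1}$.

Fix a field $\tilde v\in C_c^\infty(\Omega;\R^3)$. We test the energy balance with $\varphi(y)$ and subtract the momentum balance tested with $\tilde v\varphi$. This step is reversible, and it replaces $v$ by $v-\tilde v$ in the kinetic energy. Let
\begin{gather*}
V:=H^1(\Omega;\R^N)\times H^1_0(\Omega;\R^3),\\
\zeta:=(\varrho_0,\sF,q,v-\tilde v),\qquad\zeta_0:=(\varrho_0,\I,q^0,v^0-\tilde v).
\end{gather*}
The equations now say that, for all $\phi\in V$ and all $t$,
\begin{multline}\label{NL}
\int_\Omega\big(U(\zeta(t))-U(\zeta_0)\big)\cdot\phi+\int_{Q_t}\big(\sA(\zeta)\nabla z+G\big):\nabla\phi\\
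=\int_{Q_t}(c_1\nabla z+c_0)\cdot\phi+\int_0^t\!\!\int_{\partial\Omega}c^\Gamma\cdot\phi .
\end{multline}
Here $e^N$ is the last unit vector of $\R^N$, and
\begin{align*}
U&=\big(\sJ R(\varrho_0/\sJ,q)+\tfrac12\varrho_0|v-\tilde v|^2e^N,\ \varrho_0(v-\tilde v)\big),\\
\sA\nabla z+G&=\sJ\,\big(-\mathcal J+e^N\otimes\mathbb T(v-\tilde v),\ \mathbb T\big)\,\sF^{-\sf T},\\
c_1\nabla z+c_0&=\sJ\Big(r_1,\ldots,r_{N-1},\ \mathbb T:\nabla\tilde v\,\sF^{-1}+\sum_i\big(J^i+\rho_i(v-\tilde v)\big)\cdot b^i,\ \sum_i\rho_ib^i\Big),\\
c^\Gamma&=(r_1^\Gamma,\ldots,r_{N-1}^\Gamma,r^\Gamma_{\rm h},0).
\end{align*}
The forces are evaluated at $(X,t)$. We shall use three properties of these coefficients.
\begin{enumerate}[(S1)]
\item $U$, $\sA$ and the $v$-rows $G^v=-\sJ P\sF^{-\sf T}$ are $C^2$ functions of $\zeta$ alone. The $v$-rows of $\sA$ act only on $\nabla v$.
\item $G^q$ and $c^\Gamma$ are $C^\theta$ in $t$ with values in the $C^2$ functions of $(X,\zeta)$. The coefficients $c_0,c_1$ are bounded and Lipschitz in $(X,\zeta)$. These bounds are locally uniform in $\zeta$ and uniform in the other variables.
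\item At $\zeta=(\varrho,\I,q,0)$, the derivative of $U$ in the last two arguments is $U_z={\rm diag}(R_q,\varrho\I)$, and $\sA\nabla z=(\widetilde{\mathcal M}\nabla q,\ 2\eta(\nabla v)_{\rm sym}+\lambda(\divv v)\I)$.
\end{enumerate}

Conversely, let $z\in C(\overline{Q_\tau})$ solve \eqref{NL}, with $z(t)\in V$ for $t>0$, $\langle z\rangle_\tau<\infty$ and $|\sF-\I|\leq1/2$. The extension of $X(\cdot,t)-{\rm id}$ by zero is a contraction of $\R^3$. Hence $X(\cdot,t)$ is a diffeomorphism of $\Ob$, and we can return to \eqref{weak}.

\begin{rem}\label{internal}
Test the momentum balance on $[s,t]$ with $\frac12(v(s)+v(t))\varphi$, sum over a partition, and refine it. Since $v\in C(]0,\tau];H^1_0)$, the limit is the balance of kinetic energy for positive times. Subtracting it from \eqref{energy} gives the weak form of the equation used in \cite{D}, namely $\partial_t\epsilon+\divv(\epsilon v+J^{\rm h})=\mathbb T:\nabla v+\sum_iJ^i\cdot b^i$.
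\end{rem}

\section{Proof of the well-posedness theorem}

\subsection{The linearisation}

Let $\E_\tau$ be the Banach space of functions $u:\,]0,\tau]\to V$ with finite norm $\|u\|_{\E_\tau}:=\sup_t\|u(t)\|_\infty+\langle u\rangle_\tau$. For data $\G=(g,F,f,f^\Gamma)$ we consider the linear problem
\begin{equation}\label{L}
\int_\Omega(Bu-g)(t)\cdot\phi+\int_{Q_t}(A\nabla u+F):\nabla\phi=\int_{Q_t}f\cdot\phi+\int_0^t\!\!\int_{\partial\Omega}f^\Gamma\cdot\phi
\end{equation}
for all $\phi\in V$ and $0<t\leq\tau$. The initial value is contained in $g$. We put $\G':=(g,F,0,f^\Gamma)$ and
\begin{align*}
\|\G\|_\ell:={}&\ell^{-1}\|g\|_\infty+\|F\|_{M_\ell}+\ell\|f\|_{M_\ell}+\|f^\Gamma\|_{L^\infty(\partial\Omega)},\\
\|\G\|_{\mathbb F_\tau}:={}&\sup_{0<t\leq\tau}\sqrt t\,\big(\|\G'(t)\|_{\sqrt t}+\|F^v(t)\|_{D_{\sqrt t}}+\sqrt\tau\,\|f(t)\|_{M_{\sqrt t}}\big)\\
&+\sup_{t/2\leq s<t\leq\tau}\sqrt t\,\Big(\frac{t}{t-s}\Big)^\theta\|\G'(t)-\G'(s)\|_{\sqrt{t-s}} .
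\end{align*}

\begin{prop}\label{LIN}
Let $A(y)$ and $B(y)$ be symmetric linear maps on $\R^{(N+3)\times3}$ and $\R^{N+3}$, with eigenvalues in $[c_*,1/c_*]$. Assume that they are block diagonal for the splitting $(q,v)$, and Lipschitz in $y$ with constant $L\geq1$. There are $C_0=C_0(\Omega,\theta,c_*)\geq1$ and $\tau_0=\tau_0(\Omega,c_*,L)>0$ such that, for $\tau\leq\tau_0$ and $\|\G\|_{\mathbb F_\tau}<\infty$, the problem \eqref{L} has a unique solution $u=\mathcal L\G\in\E_\tau$, and
\[
\|\mathcal L\G\|_{\E_\tau}\leq C_0\|\G\|_{\mathbb F_\tau}.
\]
\end{prop}

The proof is in Appendix \ref{appL}. It matters that $C_0$ does not depend on $L$, because we freeze the coefficients at smooth approximations of continuous data.

Let $K\subset\mathcal O$ be a compact neighbourhood of the range of $(\varrho_0,q^0)$. We cut off all coefficients of \eqref{NL} outside a neighbourhood of $\{(\varrho,\I,q,0):(\varrho,q)\in K\}$, and extend the forces to $\R^3$. Then the bounds in (S1) and (S2) hold globally. A \emph{reference state} is a smooth map $(\tilde\varrho,\tilde q):\Ob\to K$ together with a field $\tilde v\in C_c^\infty(\Omega;\R^3)$. We write
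\begin{gather*}
\tilde z=(\tilde q,\tilde v),\qquad\tilde\zeta=(\tilde\varrho,\I,\tilde q,0),\\
z=\tilde z+u,\qquad\varrho_0=\tilde\varrho+a,\qquad(q^0,v^0)=\tilde z+u^0 .
\end{gather*}
Constants $C,C_0,C_1$ are independent of the reference state. Constants $\tilde C$ may depend on it. None of them depends on $\tau\leq1$.

With the coefficients evaluated at $(\tilde\varrho,\tilde q)$, we choose
\[
B:=U_z(\tilde\zeta),\qquad A\nabla u:=\big(\widetilde{\mathcal M}\nabla u^q,\ \eta\nabla u^v+(\eta+\lambda)(\divv u^v)\I\big).
\]
They satisfy the assumptions of Proposition \ref{LIN}, with $c_*$ determined by $K$. For $w,\phi\in H_0^1(\Omega;\R^3)$, integration by parts gives
\[
\int_\Omega\eta\,(\partial_iw_j\,\partial_j\phi_i-\divv w\,\divv\phi)=\int_\Omega(\partial_i\eta\,\divv w-\partial_j\eta\,\partial_iw_j)\,\phi_i .
\]
By (S3), it follows that $\int(A-\sA(\tilde\zeta))\nabla u:\nabla\phi=\int(c_2\nabla u)\cdot\phi$ on $V$, with $|c_2(y)|\leq\tilde C$. Thus \eqref{NL} is the problem \eqref{L} with the data $\mathcal N(u;a,u^0)=(g,F,f,f^\Gamma)$ given by
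\begin{equation}\label{N}
\begin{aligned}
g&=Bu-U(\zeta)+U(\zeta_0),&F&=(\sA(\zeta)-\sA(\tilde\zeta))\nabla u+\sA(\zeta)\nabla\tilde z+G,\\
f&=c_1\nabla z+c_0+c_2\nabla u,\qquad&f^\Gamma&=c^\Gamma .
\end{aligned}
\end{equation}

\subsection{Estimates for the nonlinear terms}

\begin{lemma}\label{NONLIN}
There are $C_1\geq1$ and $\tilde C$ such that the following holds if $\tilde C\sqrt\tau\leq1$. For $j=1,2$, let $\|u_j\|_{\E_\tau}$, $\|a_j\|_{D_{\sqrt\tau}}$ and $\|u_j^0\|_\infty$ be at most $\delta\leq1$. Then
\begin{multline*}
\|\mathcal N(u_1;a_1,u_1^0)-\mathcal N(u_2;a_2,u_2^0)\|_{\mathbb F_\tau}\\
\leq(C_1\delta+\tilde C\sqrt\tau)\|u_1-u_2\|_{\E_\tau}+C_1\big(\|a_1-a_2\|_{D_{\sqrt\tau}}+\|u_1^0-u_2^0\|_\infty\big).
\end{multline*}
Moreover $\|\mathcal N(0;0,0)\|_{\mathbb F_\tau}\leq\tilde C\sqrt\tau$.
\end{lemma}

\begin{proof}
We use the norms
\begin{align*}
\|c\|_{(\beta)}&:=\sup_t\|c(t)\|_\infty+\sup_{t/2\leq s<t\leq\tau}\Big(\frac t{t-s}\Big)^\beta\|c(t)-c(s)\|_\infty,\\
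\|c\|_\HH&:=\|c\|_{(1/2+\theta)}+\sup_t\|c(t)\|_{D_{\sqrt t}} .
\end{align*}
By Lemma \ref{basic}(iv) they are algebra norms, and $\|\Phi(c)\|\leq C(1+\|c\|)$ if $\Phi$ is bounded in $C^1$. If $\Phi$ is bounded in $C^2$, the formula
\begin{equation}\label{mean}
\Phi(c)-\Phi(c')=\int_0^1D\Phi(c'+s(c-c'))\,ds\,(c-c')
\end{equation}
shows that $c\mapsto\Phi(c)$ is Lipschitz on bounded sets, for either norm.

Lemma \ref{basic}(iii) gives $\|u\|_\HH\leq C\|u\|_{\E_\tau}$. By Lemma \ref{basic}(i),
\[
\Big\|\int_0^t\nabla u^v\,ds\Big\|_{D_{\sqrt t}}\leq C\int_0^t\Big(1+\ln\frac ts\Big)\frac{ds}{\sqrt s}\,\|u\|_{\E_\tau}\leq C\sqrt t\,\|u\|_{\E_\tau}.
\]
Also $\|\int_s^t\nabla u^v\|_\infty\leq C(t-s)t^{-1/2}\|u\|_{\E_\tau}$. Consequently
\begin{equation}\label{zeta}
\begin{gathered}
\|\sF_1-\sF_2\|_\HH+\|X_1-X_2\|_\HH\leq C\sqrt\tau\,\|u_1-u_2\|_{\E_\tau},\\
\|\zeta_j-\tilde\zeta\|_\HH\leq C\delta+\tilde C\sqrt\tau,\qquad\|\tilde\zeta\|_\HH\leq C+\tilde C\sqrt\tau .
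\end{gathered}
\end{equation}
So all arguments lie in a ball of $\HH$ whose radius is independent of the reference state. With $\Delta:=\|u_1-u_2\|_{\E_\tau}+\|a_1-a_2\|_{D_{\sqrt\tau}}$, we have $\|\zeta_1-\zeta_2\|_\HH\leq C\Delta$.

\emph{The term $g$.} Its part of the norm is $\|g\|_{(1/2+\theta)}$. Let a bar denote the mean over the segment from $\zeta_2$ to $\zeta_1$. Then
\[
g_1-g_2=(B-\bar U_z)(u_1-u_2)-\bar U_{\sF}(\sF_1-\sF_2)-\bar U_{\varrho_0}(a_1-a_2)+U(\zeta_{0,1})-U(\zeta_{0,2}).
\]
The function $U_z$ is Lipschitz and $\tilde\zeta$ is independent of time. Hence $\|B-\bar U_z\|_{(1/2+\theta)}\leq C\max_j\|\zeta_j-\tilde\zeta\|_{(1/2+\theta)}$. The required bound follows from \eqref{zeta}.

\emph{The terms containing $\sA$.} Let $c$ be a coefficient whose $v$-rows act only on $\nabla u^v$. We claim that the flux $c\nabla u$ has $\mathbb F_\tau$-norm at most $C\|c\|_\HH\langle u\rangle_\tau$. The only term which is not immediate from the product rules is
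\[
\|(c(t)-c(s))\nabla u(t)\|_{M_{\sqrt{t-s}}}\leq\|c\|_\HH\Big(\frac{t-s}t\Big)^{\frac12+\theta}\Big(\frac t{t-s}\Big)^{\frac14}\|\nabla u(t)\|_{M_{\sqrt t}},
\]
and this bound is sufficient. We have $\langle\tilde z\rangle_\tau\leq\tilde C\sqrt\tau$. By (S1) and \eqref{zeta}, the first two terms of $F$ therefore contribute at most $(C\delta+\tilde C\sqrt\tau)\Delta$ to the difference.

\emph{The remaining terms.} The part of the norm due to $G$ and $c^\Gamma$ is at most
\[
C\sqrt\tau\,\big(\|G^v\|_\HH+\|G^q\|_{(\theta)}+\|c^\Gamma\|_{(\theta)}\big),
\]
and the same holds for differences. By (S1), (S2) and \eqref{mean}, these terms contribute at most $\tilde C\sqrt\tau\Delta$. By (S2), $\sqrt t\,\|(f_1-f_2)(t)\|_{M_{\sqrt t}}\leq\tilde C\Delta$, so $f$ also contributes at most $\tilde C\sqrt\tau\Delta$. This proves the first claim.

If $u$, $a$ and $u^0$ vanish, then $g=U(\tilde\zeta)-U(\tilde\varrho,\I+t\nabla\tilde v,\tilde q,0)$ has norm at most $\tilde C\tau$. The other terms are bounded by $\tilde C\sqrt\tau$ as above.
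\end{proof}

\subsection{The fixed point}\label{fixed}

\begin{proof}[Proof of Theorem \ref{MAIN}]
\emph{Construction.} Choose $\delta\leq1/(4C_0C_1)$ and put $\varepsilon:=\delta/(4C_0C_1)$. The data are continuous and $v^0$ vanishes on $\partial\Omega$, so there is a reference state with $\|a\|_\infty+\|u^0\|_\infty\leq\varepsilon/2$. Since $a\in D$, all sufficiently small $\tau\leq\tau_0$ satisfy
\begin{equation}\label{small}
\|a\|_{D_{\sqrt\tau}}+\|u^0\|_\infty<\varepsilon,\qquad C_0\tilde C\sqrt\tau\leq\delta/4 .
\end{equation}
By Proposition \ref{LIN} and Lemma \ref{NONLIN}, the map $u\mapsto\mathcal L\mathcal N(u;a,u^0)$ has Lipschitz constant at most $1/2$ on the ball $\|u\|_{\E_\tau}\leq\delta$. The image of $0$ has norm at most $\delta/2$. Hence there is a unique fixed point $u$ in this ball. We take $\delta$, and then $\tau$, so small that by \eqref{zeta} the cut-offs are inactive and $|\sF-\I|\leq1/2$ throughout the ball. Then $z=\tilde z+u$ solves \eqref{NL}. Its restriction to a shorter interval is the fixed point for that interval.

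\emph{Behaviour at $t=0$.} Repeat the construction with any $\delta'\leq\delta/4$ and a corresponding reference state $\tilde z'$. We get a solution $z'$ with $\|z'-\tilde z'\|_{\E_{t}}\leq\delta'$ for small $t$. The systems \eqref{NL} for different reference states are equivalent. Moreover
\[
\|z'-\tilde z\|_{\E_t}\leq\delta'+\|\tilde z'-\tilde z\|_\infty+O(\sqrt t)\leq\delta
\]
for small $t$. Thus $z'=z$ near $t=0$, and
\[
\limsup_{t\to0}\big(\|z(t)-(q^0,v^0)\|_\infty+\langle z\rangle_t\big)\leq2\delta' .
\]
As $\delta'$ is arbitrary, the left-hand side is zero. By Section \ref{material} we have a solution of Dini regularity on $[0,\tau]$. For every such solution, $\varrho(t)=(\varrho_0/\sJ(t))\circ X(\cdot,t)^{-1}$ belongs to $D$ by Lemma \ref{basic}(iv).

\emph{Uniqueness.} Let $z_1,z_2$ belong to two solutions with the same data. After decreasing $\theta$, we may use the same exponent for both and in (e), (f). By Definition \ref{sol}, $\|z_j-\tilde z\|_{\E_t}\leq\delta$ for small $t$. By the uniqueness in Proposition \ref{LIN}, both functions $z_j-\tilde z$ are fixed points. So they agree near $t=0$.

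This argument can be restarted at any $t_1>0$. Indeed, the state at $t_1$ satisfies (g). The definition of the seminorm and Lemma \ref{basic}(i) give $\langle z(t_1+\cdot)\rangle_t=O(t^{1/4})$. By Lemma \ref{basic}(iv), this bound survives the change of material coordinates by $X(\cdot,t_1)$, a diffeomorphism with gradient in $D$. Hence the maximal interval of agreement, which is closed, is the whole common interval.

\emph{Dependence on the data.} Condition \eqref{small} is open in the data. So one reference state and one $\tau$ serve for a neighbourhood, and there
\[
\|u_1-u_2\|_{\E_\tau}\leq2C_0C_1\big(\|a_1-a_2\|_{D_{\sqrt\tau}}+\|u_1^0-u_2^0\|_\infty\big).
\]
By \eqref{zeta}, $X$ and $\varrho_0/\sJ$ are also Lipschitz functions of the data in the uniform norm. Composition with $X^{-1}$ gives (2).

\emph{Continuation.} Under the assumptions of (3), the states converge uniformly along a sequence $s_j\uparrow t_1$. Choose a reference state for the limit. The uniform Dini condition gives one $\tau>0$ such that \eqref{small} holds at time $s_j$ for all large $j$. The solution starting at $s_j$ thus lives beyond $t_1$ if $j$ is large. It agrees with the given solution on $[s_j,t_1[$. Since the two intervals overlap, together they form a solution of Dini regularity.
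\end{proof}

\section{Growth of the density at a no-slip wall}

A small region of high pressure near the wall compresses the fluid at the wall. The rate of compression does not depend on the size of the region. We superpose such regions at many scales.

\subsection{A stationary flow in the half-space}

In this section $\eta$ and $\lambda$ are evaluated at $(\bar T,\bar\rho)$, and $A\nabla Z=\eta\nabla Z+(\eta+\lambda)(\divv Z)\I$.

\begin{lemma}\label{profile}
There are smooth functions $Z$ and $\Pi$ on $\{y_3\geq0\}$ such that $\Pi$ is supported in $B_{1/4}(e_3)$, $|\nabla^jZ|\leq C(1+|y|)^{-2-j}$ for $j\leq2$, and
\[
\divv(A\nabla Z-\Pi\,\I)=0,\qquad Z=0\ \text{ on }\{y_3=0\},\qquad\kappa_0:=-\divv Z(0)>0 .
\]
\end{lemma}

\begin{proof}
Take a radial function $\varphi\in C_c^\infty(B_{1/4})$ with integral $4\pi$. Its Newtonian potential $\Gamma$ satisfies $\Delta\Gamma=\varphi$, and $\Gamma=-1/|y|$ for $|y|\geq1/4$. Put
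\begin{gather*}
\beta=\frac{\eta+\lambda}{2(2\eta+\lambda)}<\frac12,\qquad\psi=\Gamma(y-e_3)-\Gamma(y+e_3),\qquad H=\frac{2}{1-\beta}\,\partial_3\Gamma(y+e_3),\\
Z=\nabla\psi+He_3-\beta\nabla(y_3H),\qquad\Pi=(2\eta+\lambda)\,\varphi(y-e_3).
\end{gather*}
In the half-space, $H$ is harmonic and $\Delta\psi=\varphi(y-e_3)$. Therefore
\[
\divv(A\nabla Z)=\nabla\Pi+\big(\eta+\lambda-2\beta(2\eta+\lambda)\big)\nabla\partial_3H=\nabla\Pi .
\]
On $\{y_3=0\}$ we have $\psi=0$ and $\partial_3\psi=-(1-\beta)H$, so $Z=0$. Finally, $\divv Z(0)=(1-2\beta)\partial_3H(0)=-4(1-2\beta)/(1-\beta)<0$. The decay is clear from the formulae.
\end{proof}

Choose Cartesian coordinates in which $x_0=0$ and, near $0$, $\Omega=\{y_3>\gamma(y_1,y_2)\}$ with $\gamma(0)=0$ and $\nabla\gamma(0)=0$. The map
\begin{equation}\label{flatten}
\Psi(y)=(y_1,y_2,y_3-\gamma(y_1,y_2))
\end{equation}
is of class $C^2$, preserves volume, and satisfies $|\nabla\Psi-\I|\leq C|y|$. Let $\chi$ be a smooth cut-off function, supported in this neighbourhood and equal to $1$ near $0$. For large $k$ put
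\[
Z_k:=2^{-k}\chi\,Z(2^k\Psi),\qquad\Pi_k:=\chi\,\Pi(2^k\Psi).
\]
Then $Z_k\in H^1_0(\Omega;\R^3)$, $\|Z_k\|_\infty\leq C2^{-k}$ and $\divv Z_k(0)=-\kappa_0$. The functions $\Pi_k$ have disjoint compact supports in $\Omega$. Also $\osc_{\Pi_k}(r)\leq C\min\{2^kr,(2^kr)^{-3/2}\}$, so
\begin{equation}\label{Pik}
\|\Pi_k\|_{D_1}\leq C .
\end{equation}

Let $\Sigma_k:=(A\nabla Z-\Pi\,\I)(2^k\Psi)\,(\nabla\Psi)^{-\sf T}$. Lemma \ref{profile} and a change of variables give $\int_\Omega\Sigma_k:\nabla(\chi\phi)=0$ for $\phi\in H^1_0(\Omega;\R^3)$. Hence
\begin{equation}\label{error}
\int_\Omega(A\nabla Z_k-\Pi_k\I):\nabla\phi=\int_\Omega(F_k:\nabla\phi-f_k\cdot\phi),
\end{equation}
with $F_k:=A\nabla Z_k-\Pi_k\I-\chi\Sigma_k$ and $f_k:=\Sigma_k\nabla\chi$. After cancellation, each term of $F_k$ contains one of the factors $\nabla\Psi-\I$, $(\nabla\Psi)^{-\sf T}-\I$ or $2^{-k}\nabla\chi$. The decay of $Z$ gives $|F_k|+|f_k|\leq C2^{-k}$ and $|\nabla F_k|\leq C$. Thus $\osc_{F_k}(r)\leq C\min\{r,2^{-k}\}$, and
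\begin{equation}\label{errorbound}
\|Z_k\|_\infty+\|F_k\|_{D_1}+\|f_k\|_\infty\leq Ck2^{-k}.
\end{equation}

\subsection{Proof of Theorem \ref{ILL}}

\emph{The data.} For each large $n$ take finitely many weights $w^n_k\geq0$, with $k\geq n$ and $\sum_kw_k^n=1$. They will be specified at the end. Let $(\bar\varrho,\bar q)$ correspond to $(\bar T,\bar\rho)$. For a small $\alpha>0$ we define the data by $q^0=\bar q$, $v^0=0$ and
\[
P(\varrho_0^n,\bar q)=P(\bar\varrho,\bar q)+\pi^n,\qquad\pi^n:=\alpha\sum_kw^n_k\Pi_k .
\]
This is possible because $P_\varrho>0$. The initial temperature is $\bar T$, and $\rho^{0,n}-\bar\rho$ is a $C^2$ function of $\pi^n$ which vanishes at $0$. We use the constant reference state $(\bar\varrho,\bar q,0)$. By \eqref{Pik}, $\|\pi^n\|_{D_1}+\|a\|_{D_1}\leq C\alpha$. For small $\alpha$, Section \ref{fixed} gives solutions $u$ on an interval $[0,\tau]$ which is independent of $\alpha$, $n$ and the weights.

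\emph{The first iterate.} Let $u^1:=\mathcal L\mathcal N(0;a,0)$. In these data we have
\[
g=0,\qquad F^q=0,\qquad F^v=-(P(\bar\varrho,\bar q)+\pi^n)\I .
\]
The terms $f$ and $f^\Gamma$ are bounded by $C\alpha$ and have no $v$-components. The constant part of $F^v$ does not contribute to \eqref{L}. Hence $\|u^1\|_{\E_t}\leq C\alpha\sqrt t$ for every $t\leq\tau$. The contraction property gives $\|u\|_{\E_t}\leq2\|u^1\|_{\E_t}$. We can thus apply Lemma \ref{NONLIN} on $]0,t]$ with $\delta=C\alpha$, and obtain $\|u-u^1\|_{\E_t}\leq C(\alpha+\sqrt t)\,\alpha\sqrt t$. For the velocity components $v$ and $v^1$ this implies
\begin{equation}\label{first}
\|\nabla v(t)-\nabla v^1(t)\|_\infty\leq C\alpha(\alpha+\sqrt t).
\end{equation}

\emph{The compression.} Let $Z^n$, $F^n$, $f^n$ be the sums of $Z_k$, $F_k$, $f_k$ with the weights $\alpha w^n_k$. By \eqref{error}, the function $v^1-Z^n$ solves the velocity block of \eqref{L} with the data $(-\bar\varrho Z^n,F^n,f^n,0)$. Proposition \ref{LIN} and \eqref{errorbound} give $\|\nabla v^1(t)-\nabla Z^n\|_\infty\leq Cn2^{-n}t^{-1/2}$. All these gradients are continuous on $\Ob$. Together with \eqref{first}, we get
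\[
\divv v(x_0,t)\leq-\kappa_0\alpha+C\alpha(\alpha+\sqrt t)+Cn2^{-n}t^{-1/2}.
\]
Fix $\alpha$ and $t_0\leq\tau$ with $C(\alpha+\sqrt{t_0})\leq\kappa_0/2$. At the wall $\nabla v=\partial_\nu v\otimes\nu$, so
\[
\sJ(x_0,t)=1+\int_0^t\divv v(x_0,s)\,ds\leq1-\tfrac12\kappa_0\alpha t+Cn2^{-n}\qquad(t\leq t_0).
\]
The particle at $x_0$ does not move, and its density is $\bar\varrho/\sJ(x_0,t)$. This proves the lower bound with $c=\bar\varrho\kappa_0\alpha/2$.

\emph{The weights.} It remains to make $\pi^n$ tend to zero uniformly and in $Y$. The same then follows for $\rho^{0,n}-\bar\rho$, because all the norms in question can be expressed by first differences or first derivatives.

Let $Y=C^\omega(\Ob)$. Since $\sum_k\omega(2^{-k})=\infty$, there is $k_n$ with $S_n:=\sum_{k=n}^{k_n}\omega(2^{-k})\geq n$. Take $w^n_k=\omega(2^{-k})/S_n$ for $n\leq k\leq k_n$. Monotonicity and concavity give $\omega(2^{-k})\min\{1,2^kr\}\leq\omega(r)$. Hence each term $w_k^n\Pi_k$ has norm at most $C/S_n$. The supports are disjoint, so at most two terms contribute to a difference $\pi^n(y)-\pi^n(y')$. Thus $\|\pi^n\|_Y\leq C/n$.

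In the other two cases take $w^n_k=1/n$ for $n<k\leq2n$. Then $\|\pi^n\|_\infty\leq C/n$ and $|\nabla\pi^n(y)|\leq Cn^{-1}(|y|+4^{-n})^{-1}$. This gives $\|\nabla\pi^n\|_{L^{3,s}}\leq Cn^{1/s-1}$. For the extension by zero we also have
\[
r^{-3/p}\sup_{|\xi|\leq r}\|\pi^n(\cdot+\xi)-\pi^n\|_{L^p}\leq\frac Cn\sum_{n<k\leq2n}\min\{(2^kr)^{-3/p},(2^kr)^{1-3/p}\}.
\]
The sum is bounded, and its integral for $dr/r$ is at most $Cn$. So the norm of the right-hand side in $L^s(dr/r)$ is at most $Cn^{1/s-1}$. Both bounds tend to zero when $s>1$. \qed

\appendix

\section{Estimates for the linear problem}\label{appL}

We prove Proposition \ref{LIN}. In this appendix $\lambda$ is a spectral parameter and $h$ is a time step. Constants depend only on $\Omega$, $c_*$ and $\theta$. The radius $r_0=r_0(\Omega)\leq1$ is small enough for the charts \eqref{flatten}. If $r\leq r_0$, $x\in\Ob$ and $\phi\in H^1(\Omega)$ vanishes outside $B_r(x)$, the Poincar\'e and trace inequalities give
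\begin{equation}\label{poincare}
\|\phi\|_{L^2(\Omega)}\leq Cr\|\nabla\phi\|_{L^2(\Omega)},\qquad\|\phi\|_{L^1(\partial\Omega)}\leq Cr^{3/2}\|\nabla\phi\|_{L^2(\Omega)}.
\end{equation}

\subsection{An elliptic estimate}

For $u\in V$, let $d_u(r)$ be the supremum of $r^{-3/2}|\int_\Omega A\nabla u:\nabla\phi|$ over all $x\in\Ob$ and all $\phi\in V$ which vanish outside $B_r(x)$ and satisfy $\|\nabla\phi\|_{L^2}\leq1$.

\begin{lemma}\label{elliptic}
There is $\ell_0=\ell_0(\Omega,c_*,L)\leq r_0$ such that, for $\ell\leq\ell_0$ and $u\in V$,
\begin{equation}\label{morrey}
\|\nabla u\|_{M_\ell}\leq C\Big(m_{\nabla u}(\ell)+\sup_{r\leq\ell}(r/\ell)^{1/2}d_u(r)\Big).
\end{equation}
If $u^q=0$, then also
\begin{equation}\label{dini}
\|\nabla u\|_{D_\ell}\leq C\Big(\|\nabla u\|_{M_\ell}+\int_0^\ell d_u(r)\,\frac{dr}r\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $m=m_{\nabla u}$, $\osc=\osc_{\nabla u}$ and $e(r)=d_u(r)+Lr\,m(r)$. We claim that, for $r\leq r_0$ and $\sigma\leq1/16$,
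\begin{align}
\label{step1}m(\sigma r)&\leq C\,m(r)+C\sigma^{-3/2}e(r),\\
\label{step2}\osc(\sigma r)&\leq C\sigma\osc(r)+C\sigma^{-3/2}e(r)\qquad\text{if }u^q=0 .
\end{align}
Fix $x\in\Ob$. If ${\rm dist}(x,\partial\Omega)\geq r/8$, let $O=B_{r/8}(x)$ and $\Psi={\rm id}$. Otherwise let $\Psi$ be the chart \eqref{flatten} at a nearest boundary point, and let $O=B_{r/2}(0)\cap\{y_3>0\}$. Let $O'$ be the concentric ball or half-ball of half the radius. In both cases $\Psi(\Omega_{\sigma r}(x))\subset O'$ and $\Psi^{-1}(O)\subset\Omega_r(x)$.

Put $\hat u=u\circ\Psi^{-1}$. Let $V_O$ consist of the functions in $H^1(O)$ which vanish on the spherical part of $\partial O$, and whose $v$-components also vanish on the flat part. We have $|\nabla\Psi-\I|\leq Cr$ and $|A-A(x)|\leq Lr$ on $\Omega_r(x)$. Hence
\[
\Big|\int_OA(x)\nabla\hat u:\nabla\phi\Big|\leq Cr^{3/2}e(r)\|\nabla\phi\|_{L^2}\qquad\text{for }\phi\in V_O .
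\]
By the Lax--Milgram lemma, $\hat u=w+\psi$, where $\psi\in V_O$, $\|\nabla\psi\|_{L^2}\leq Cr^{3/2}e(r)$ and $\divv(A(x)\nabla w)=0$. On the flat part, $w^q$ satisfies the homogeneous conormal condition and $w^v=0$. Interior and boundary regularity for systems with constant coefficients \cite[Theorems 4.16, 4.18]{M}, with the Sobolev and Poincar\'e inequalities, give
\begin{equation}\label{const}
\sup_{O'}\big(|\nabla w|+r|\nabla^2w|\big)\leq Cr^{-3/2}\|\nabla w\|_{L^2(O)} .
\end{equation}
This implies \eqref{step1}.

If $u^q=0$, then $w^q=0$. For every constant matrix $\Xi$ we then have
\[
r\sup_{O'}|\nabla^2w|\leq Cr^{-3/2}\|\nabla w^v-\Xi\|_{L^2(O)} .
\]
For a ball, apply \eqref{const} to $w^v-\Xi y$. For a half-ball, apply it to $w^v-y_3\Xi e_3$, and use $|\Xi e_1|+|\Xi e_2|\leq Cr^{-3/2}\|\nabla w^v-\Xi\|_{L^2(O)}$. The last bound follows from the Poincar\'e and trace inequalities for $w^v-\Xi y$, which equals $-\Xi y$ on the flat part. Since $|\nabla\hat u\circ\Psi-\nabla u|\leq Cr|\nabla u|$, we obtain \eqref{step2}.

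Fix $\sigma$ with $C\sigma^{1/2}\leq1/4$, and then $\ell_0$ with $\sigma^{-3/2}L\ell_0\leq1$. By \eqref{step1},
\[
(\sigma r)^{1/2}m(\sigma r)\leq\tfrac12r^{1/2}m(r)+Cr^{1/2}d_u(r)\qquad(r\leq\ell).
\]
Iteration from $r=\ell$ and Lemma \ref{basic}(i) give \eqref{morrey}. Next we integrate \eqref{step2} against $dr/r$ over $]r_1,\ell[$, absorb the first term on the right, and let $r_1\to0$. The result is
\[
\int_0^\ell\osc(r)\frac{dr}r\leq2\int_{\sigma\ell}^\ell\osc(r)\frac{dr}r+CL\ell\,\|\nabla u\|_{M_\ell}+C\int_0^\ell d_u(r)\frac{dr}r .
\]
The first term on the right is at most $Cm(\ell)$. Lemma \ref{basic}(ii) now gives \eqref{dini}.
\end{proof}

\subsection{The resolvent}

Let $\G=(g,F,f,f^\Gamma)$ be independent of time, and let $\lambda\in\mathbb C\setminus\,]-\infty,0]$. By the Lax--Milgram lemma there is a unique $u=\mathcal R(\lambda)\G$ in the complexification of $V$ such that
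\begin{equation}\label{res}
\lambda\int_\Omega(Bu-g)\cdot\phi+\int_\Omega(A\nabla u+F):\nabla\phi=\int_\Omega f\cdot\phi+\int_{\partial\Omega}f^\Gamma\cdot\phi\qquad(\phi\in V).
\end{equation}
It is holomorphic in $\lambda$.

\begin{lemma}\label{resolvent}
If $|\arg\lambda|\leq3\pi/4$ and $\ell:=|\lambda|^{-1/2}\leq\ell_0$, then $|\mathcal R(\lambda)\G|_\ell\leq C\|\G\|_\ell$.
\end{lemma}

\begin{proof}
Fix $x\in\Ob$ and $0<\gamma\leq1$. Let $W(y)=e^{-\gamma|y-x|/\ell}$ and $\mathcal E=\int_\Omega W(\ell^{-2}|u|^2+|\nabla u|^2)$. Covering by balls of radius $\ell$ gives $\int_\Omega W|F|^2\leq C_\gamma\ell^3m_F(\ell)^2$, and likewise for $f$ and $g$. It also gives $\int_{\partial\Omega}W\leq C_\gamma\ell^2$. The trace inequality in $W^{1,1}$, applied to $W|u|^2$, gives $\int_{\partial\Omega}W|u|^2\leq C\ell\,\mathcal E$.

We test \eqref{res} with $W\bar u$. For $\alpha,\beta\geq0$ we have $|\lambda|\alpha+\beta\leq C|\lambda\alpha+\beta|$. Therefore
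\[
\mathcal E\leq C\gamma\,\mathcal E+C_\gamma\ell^{3/2}\|\G\|_\ell\,\mathcal E^{1/2}.
\]
Fixing $\gamma$ small, we obtain $\ell^{-1}m_u(\ell)+m_{\nabla u}(\ell)\leq C\|\G\|_\ell$. By \eqref{res} and \eqref{poincare}, for $r\leq\ell$,
\[
d_u(r)\leq C\big(m_F(r)+r\,m_f(r)+\|f^\Gamma\|_\infty+r\ell^{-2}\|g\|_\infty+r\ell^{-2}m_u(r)\big).
\]
Since $m_u(r)\leq(\ell/r)^{3/2}m_u(\ell)$, this gives $(r/\ell)^{1/2}d_u(r)\leq C\|\G\|_\ell$. Now \eqref{morrey}, applied to the real and imaginary parts, bounds $\|\nabla u\|_{M_\ell}$. Lemma \ref{basic}(ii) and (iii) bound $\ell^{-1}\|u\|_\infty$.
\end{proof}

\subsection{The parabolic problem}

\begin{proof}[Proof of Proposition \ref{LIN}]
Let $\tau_0=\ell_0^2$ and normalise $\|\G\|_{\mathbb F_\tau}=1$. For $\ell\leq\ell'$, Lemma \ref{basic}(i) gives
\begin{equation}\label{scale}
|u|_{\ell'}\leq|u|_\ell\leq\frac{\ell'}\ell|u|_{\ell'},\qquad\frac{\ell}{\ell'}\|\G\|_{\ell'}\leq\|\G\|_\ell\leq\frac{\ell'}{\ell}\|\G\|_{\ell'},\qquad\|\G'\|_{\ell'}\leq\|\G'\|_\ell .
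\end{equation}
All integrals below converge in $V$. The norm $|\cdot|_\ell$ is a supremum of continuous seminorms on $V$, so it can be taken under the integral sign.

\emph{Step 1: the kernels.} For $0<s\leq\tau$ and integers $j\geq-1$ put
\[
K_j(s):=\frac1{2\pi i}\int\lambda^je^{\lambda s}\,\mathcal R(\lambda)\,d\lambda .
\]
The contour is the boundary of $\{|\arg\lambda|<3\pi/4,\ |\lambda|>1/s\}$, oriented upwards. By Cauchy's theorem, $K_j'=K_{j+1}$. Lemma \ref{resolvent} and \eqref{scale} give, for time-independent data $\mathcal H$ and $j\leq1$,
\begin{equation}\label{K1}
|K_j(s)\mathcal H|_{\sqrt s}\leq Cs^{-1-j}\|\mathcal H\|_{\sqrt s}.
\end{equation}
Integrating $K_{j+1}$ over $[s,s+h]$ and using \eqref{scale} again, we get for $h\leq s$ and $j=-1,0$
\begin{equation}\label{K2}
|(K_j(s+h)-K_j(s))\mathcal H|_{\sqrt h}\leq C(h/s)^{1/2}s^{-1-j}\|\mathcal H\|_{\sqrt s}.
\end{equation}

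\emph{Step 2: the solution.} We claim that
\begin{equation}\label{star}
\|\G(s)-\G'(t)\|_{\sqrt{t-s}}\leq Cs^{-1/2}\Big(\frac{t-s}t\Big)^\theta\qquad(0<s<t\leq\tau).
\end{equation}
For the components $g$, $F$, $f^\Gamma$, this follows from the definition of the norm if $s\geq t/2$, and from \eqref{scale} if $s<t/2$. For $f$ we use $\theta\leq1/4$ and
\[
\sqrt{t-s}\,\|f(s)\|_{M_{\sqrt{t-s}}}\leq(t-s)^{1/4}t^{1/4}\|f(s)\|_{M_{\sqrt t}}\leq s^{-1/2}\Big(\frac{t-s}t\Big)^{1/4}.
\]
Now define
\[
u(t):=\int_0^tK_0(t-s)\big(\G(s)-\G'(t)\big)\,ds+K_{-1}(t)\,\G'(t).
\]
By \eqref{K1} and \eqref{star}, $|u(t)|_{\sqrt t}\leq Ct^{-1/2}$.

To verify \eqref{L}, take the eigenfunctions $\phi_n\in V$ of the form $\int A\nabla u:\nabla\phi$, orthonormal for the scalar product $\int Bu\cdot\phi$, with eigenvalues $\lambda_n\geq0$. Their span is dense in $V$. Write $u_n=\int Bu\cdot\phi_n$, $g_n=\int g\cdot\phi_n$ and
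\[
\beta_n=\int_\Omega(f\cdot\phi_n-F:\nabla\phi_n)+\int_{\partial\Omega}f^\Gamma\cdot\phi_n .
\]
Then \eqref{L} says that $u_n(t)-g_n(t)+\lambda_n\int_0^tu_n=\int_0^t\beta_n$ for all $n$. The unique bounded solution of this equation is
\[
u_n(t)=g_n(t)+\int_0^te^{-\lambda_n(t-s)}(\beta_n-\lambda_ng_n)(s)\,ds .
\]
For time-independent data, the $n$th coefficient of $\mathcal R(\lambda)\G$ is $(\beta_n+\lambda g_n)/(\lambda+\lambda_n)$. By the residue theorem, the coefficients of $K_0(s)\G$ and $K_{-1}(s)\G$ are
\[
e^{-\lambda_ns}(\beta_n-\lambda_ng_n)\qquad\text{and}\qquad g_n+\int_0^se^{-\lambda_ns'}ds'\,(\beta_n-\lambda_ng_n).
\]
So our function $u$ has the required coefficients. This proves existence and uniqueness, once we show that $u\in\E_\tau$.

\emph{Step 3: differences in time.} Let $0<h\leq t$ and $t+h\leq\tau$. Since $K_{-1}'=K_0$,
\begin{align*}
u(t+h)-u(t)={}&\int_0^{t-h}\big(K_0(t+h-s)-K_0(t-s)\big)\big(\G(s)-\G'(t)\big)\,ds\\
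&+\int_{t-h}^{t+h}K_0(t+h-s)\big(\G(s)-\G'(t+h)\big)\,ds\\
&-\int_{t-h}^tK_0(t-s)\big(\G(s)-\G'(t)\big)\,ds\\
&+K_{-1}(2h)\big(\G'(t+h)-\G'(t)\big)+\big(K_{-1}(t+h)-K_{-1}(t)\big)\G'(t).
\end{align*}
We estimate the five terms in $|\cdot|_{\sqrt h}$. By \eqref{K2} and \eqref{star}, the first is at most
\[
Ch^{1/2}t^{-\theta}\int_0^{t-h}(t-s)^{\theta-3/2}s^{-1/2}\,ds\leq Ct^{-1/2}(h/t)^\theta .
\]
By \eqref{scale}, \eqref{K1} and \eqref{star}, the second and third are at most
\[
Ct^{-\theta}\int_{t-h}^{t'}(t'-s)^{\theta-1}s^{-1/2}\,ds\leq Ct^{-1/2}(h/t)^\theta,\qquad t'\in\{t+h,\,t\}.
\]
The fourth has the same bound by \eqref{K1}, and the fifth by \eqref{K2}. Thus
\begin{equation}\label{time}
|u(t+h)-u(t)|_{\sqrt h}\leq Ct^{-1/2}(h/t)^\theta .
\end{equation}

\emph{Step 4: the velocity gradient.} Fix $t$ and $r\leq\ell:=\sqrt{t/2}$. Let $\phi=(0,\phi^v)\in V$ vanish outside $B_r(x)$, with $\|\nabla\phi\|_{L^2}\leq1$. We subtract \eqref{L} at time $t-r^2$ from \eqref{L} at time $t$, and divide by $r^2$:
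\begin{align*}
\int_\Omega A\nabla u(t):\nabla\phi={}&-\int_\Omega F(t):\nabla\phi-\frac1{r^2}\int_\Omega(Bu-g)\Big|_{t-r^2}^t\cdot\phi+\frac1{r^2}\int_{t-r^2}^t\int_\Omega f\cdot\phi\\
&+\frac1{r^2}\int_{t-r^2}^t\int_\Omega\big(A\nabla(u(t)-u(s))+F(t)-F(s)\big):\nabla\phi\,dy\,ds .
\end{align*}
Since $\phi^v$ vanishes on $\partial\Omega$, we may subtract a constant from $F(t)$ in the first term. That term is thus at most $r^{3/2}\osc_{F^v(t)}(r)$. By \eqref{poincare}, \eqref{time} and the bounds on $\G$, each of the others is at most $Cr^{3/2}t^{-1/2}(r^2/t)^\theta$. As $A$ is block diagonal, we conclude that
\[
d_{(0,u^v(t))}(r)\leq\osc_{F^v(t)}(r)+Ct^{-1/2}(r^2/t)^\theta .
\]
Now \eqref{dini} and Lemma \ref{basic}(i) give $\|\nabla u^v(t)\|_{D_{\sqrt t}}\leq Ct^{-1/2}$. With Steps 2 and 3, this shows that $\|u\|_{\E_\tau}\leq C$.
\end{proof}

\section{Two lemmas on Dini mean oscillation}\label{appD}

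\begin{lemma}\label{basic}
The following statements hold, with $C=C(\Omega)$.
\begin{enumerate}[(i)]
\item If $\ell\leq\ell'$, then $m_f(\ell')\leq Cm_f(\ell)$ and
\[
\|f\|_{M_{\ell'}}\leq\|f\|_{M_\ell}\leq(\ell'/\ell)^{1/2}\|f\|_{M_{\ell'}},\qquad\|f\|_{D_{\ell'}}\leq C\big(1+\ln(\ell'/\ell)\big)\|f\|_{D_\ell}.
\]
\item Let $\ell\leq r_0$ and $I:=\int_0^\ell\osc_f(r)\,dr/r<\infty$. Then $f\in C(\Ob)$ and $\|f\|_\infty\leq C(m_f(\ell)+I)$.
\item If $\ell\leq r_0$, then $\int_0^\ell\osc_f(r)\,dr/r\leq C\ell\|\nabla f\|_{M_\ell}$.
\item We have $\osc_{fg}\leq\|f\|_\infty\osc_g+\|g\|_\infty\osc_f$ and $\osc_{\Phi(f)}\leq{\rm Lip}(\Phi)\osc_f$. Composition with a bi-Lipschitz map of $\Ob$ onto itself is bounded for the norms $M_\ell$ and $D_\ell$, uniformly in $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), cover $\Omega_{\ell'}(x)$ by $C(\ell'/\ell)^3$ balls of radius $\ell$. The other inequalities follow from the definitions and from $\osc_f\leq C\|f\|_\infty$.

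For (ii), the means of $f$ over $\Omega_r(x)$ and $\Omega_{r/2}(x)$ differ by at most $C\osc_f(r)$. Since $\osc_f(r)\leq2^{3/2}\osc_f(r')$ for $r\leq r'\leq2r$, we have $\sum_{j\geq1}\osc_f(2^{-j}\ell)\leq CI$. So the means over $\Omega_{2^{-j}\ell}(x)$, which are continuous in $x$, converge uniformly. Their limit is $f$ almost everywhere, and the first of them is at most $Cm_f(\ell)$.

For (iii), Poincar\'e's inequality and (i) give $\osc_f(r)\leq Cr\,m_{\nabla f}(r)\leq C(r\ell)^{1/2}\|\nabla f\|_{M_\ell}$.

For (iv), compare $fg$ with the product of the means, and $\Phi(f)$ with the value of $\Phi$ at the mean. A bi-Lipschitz map $X$ sends $\Omega_r(x)$ into $\Omega_{C_Xr}(X(x))$. Hence $\osc_{f\circ X}(r)\leq C_X'\osc_f(C_Xr)$, and similarly for $m$. It remains to use (i).
\end{proof}

\begin{lemma}\label{embed}
The following spaces embed continuously into $D$: $C^\omega(\Ob)$ with $\int_0^1\omega(r)\,dr/r<\infty$; $W^1L^{3,1}(\Omega)$, and hence $W^{1,p}(\Omega)$ for $p>3$; and $B^{3/p}_{p,1}(\Omega)$ for $3<p<\infty$.
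\end{lemma}

\begin{proof}
By Lemma \ref{basic}(ii), it suffices to bound the integral of the oscillation. In the first case $\osc_f(r)\leq C\omega(r)\|f\|_{C^\omega}$.

In the second case, let $K(s)$ be the $K$-functional of $\nabla f$ for the pair $(L^2,L^\infty)$. Then $\osc_f(r)\leq Cr\,m_{\nabla f}(r)\leq Cr^{-1/2}K(r^{3/2})$. The integral is therefore at most $C\int_0^\infty s^{-1/3}K(s)\,ds/s$. Up to a constant, this is the norm of $\nabla f$ in $(L^2,L^\infty)_{1/3,1}=L^{3,1}$.

In the third case, extend $f$ to $\R^3$. H\"older's inequality gives
\[
\osc_f(r)\leq Cr^{-3/p}\sup_{|\xi|\leq2r}\|f(\cdot+\xi)-f\|_{L^p(\R^3)} .
\]
The integral of the right-hand side for $dr/r$ is bounded by $C\|f\|_{B^{3/p}_{p,1}}$.
\end{proof}

\end{document}
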